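# Semiclassical theory of front propagation with coherent scattering: exact profiles and ballistic broadening of the second front

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semiclassical gas of quasiparticles with an internal spin after two differently prepared halves are joined. For purely reflective collisions, Kormos, Moca and Zaránd solved this problem and found a "second front" that broadens diffusively. We keep the full velocity dependent S-matrix and the quantum coherence of the spins, and derive a closed formula for the magnetization and current profiles at all times. It is exact at arbitrary polarization for the sine-Gordon model at $\beta^2=16\pi/3$ and for the Bose–Fermi mixture. In the $O(3)$ sigma model and at other repulsive sine-Gordon couplings it gives the linear response of the polarized state. At arbitrary polarization we prove that the $O(3)$ front broadens ballistically if and only if the two polarizations differ in absolute value. For sine-Gordon kinks at rational coupling any difference suffices. Dephasing the collisions restores a diffusive upper bound.

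## I. Introduction

In a dilute gapped one-dimensional system, quasiparticles follow classical trajectories and quantum mechanics enters through their collisions [1]. Kormos, Moca and Zaránd (KMZ) [2] used this picture to describe spin transport after two homogeneous half-lines are joined. In the *universal limit*, where every collision is a reflection, they obtained the profiles exactly. The boundary between left and right spins, the *second front*, moves at a velocity $v^*$ and has a width of order $\sqrt t$. Beyond this limit they simulated a dephased dynamics, with collision outcomes drawn from $|S|^2$, and again saw diffusive broadening. They expected spin coherence to matter little.

Later exact work treats reflective [3] or classically stochastic [4] collisions. The coherent, or *hybrid*, gas [5] has to our knowledge been studied only numerically. Bertini, Piroli and Kormos [6] compared it with generalized hydrodynamics (GHD) [7] in the sine-Gordon model. GHD gave ballistic charge transport, while the hybrid simulations looked diffusive. They suggested that the semiclassical picture uses the wrong quasiparticles, but could not exclude a late crossover.

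Here we treat the coherent gas analytically and obtain three results.

1. We extend the KMZ formula to transmissive collisions. It is exact for free-fermion S-matrices and holds to first order in the depolarization otherwise.
2. We prove that the second front generically broadens ballistically, without a hydrodynamic assumption or an expansion. This settles the question left open in Ref. [6].
3. We prove that the dephased front broadens at most diffusively at finite fields. Coherence therefore changes the transport exponent.

Several tools are borrowed. The reduction in Sec. II B is Baxter's Z-invariance [8]. Our conserved quantities are inhomogeneous versions of the quasilocal charges of Refs. [9,10], and the entropy estimate is the argument behind the quantum Marton inequality [11]. Related results for spin chains and circuits include lower bounds on ballistic currents [12], rigorous equilibrium transport exponents [13], and a study of integrable random circuits [14].

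Section II derives the profiles and Sec. III their large time limit. Section IV treats arbitrary polarization and dephasing, and Sec. V concludes. The remaining proofs are in the Appendix.

## II. Analytic profiles for coherent scattering

### A. The setup

The initial positions and rapidities form a Poisson process with intensity $f_{\rm L}(\theta)$ for $x<0$ and $f_{\rm R}(\theta)$ for $x>0$. Both functions are positive and decay faster than any exponential, as thermal distributions do. The trajectories are straight lines with velocity $v(\theta)=\tanh\theta$. We start from a finite interval and send its length to infinity at fixed $x,t$. The average over lines is denoted by $\mathbb E$.

The spins, of size $s$, form a chain when listed in spatial order. Each starts in the state $\rho_h\propto e^{hS^z}$, with $h=h_{\rm L}$ or $h_{\rm R}$ in $[-\infty,\infty]$. We write $g_\mu$ for the eigenvalues of $\rho_h$ and $\mu_{\rm L,R}=\langle S^z\rangle$ for the polarizations. When the particles on sites $k,k+1$ collide, a gate $\check R(\theta_k-\theta_{k+1})$ acts on their spins and the two rapidities are exchanged. The universal limit is $\check R=1$.

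For the **$O(3)$ model** [15], $s=1$ and, up to a phase,

$$\check R(\theta)=\Pi_2+b_2\Pi_1+b_2b_1\Pi_0,\qquad b_l(\theta)=\frac{i\pi l+\theta}{i\pi l-\theta},\tag{1}$$

where $\Pi_l$ projects on total spin $l$.

The other two models have $s=1/2$. Their gate is $1$ on $|{\uparrow\uparrow}\rangle$ and $\begin{pmatrix}r&\tau\\ \tau&r\end{pmatrix}$ on the antiparallel states.

For **sine-Gordon kinks** [15] with $\beta^2=8\pi p/(p+1)$, $p>1$, we put $\gamma=\pi/p$. The gate is $1$ on $|{\downarrow\downarrow}\rangle$, and

$$r=\frac{\sinh i\gamma}{\sinh(i\gamma-\theta/p)},\qquad \tau=\frac{-\sinh(\theta/p)}{\sinh(i\gamma-\theta/p)}.\tag{2}$$

The sign of $\tau$ is a convention, since it is reversed by conjugating every second site with $\sigma^z$.

For the **Bose–Fermi mixture** [16] with coupling $c>0$, $\uparrow$ is a boson, $\downarrow$ is a fermion, and $\theta$ is the momentum, so that $v\propto\theta$. The gate is $r^2-\tau^2$ on $|{\downarrow\downarrow}\rangle$, and

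$$r=\frac{ic}{ic-\theta},\qquad \tau=\frac{-\theta}{ic-\theta}.\tag{3}$$

All three gates are unitary and conserve $S^z$. They satisfy $\check R(\theta)\check R(-\theta)=1$ and the Yang–Baxter equation.

Let $M(x,t)$ be the mean spin to the right of $x$ at time $t$, minus the mean spin to the right of $0$ at time $0$. The magnetization density and current are

$$m=-\partial_xM,\qquad J=\partial_tM .$$

Let $\mathcal L$ be the set of lines that start left of $0$ and end right of $x$, and $\mathcal R$ the set of lines that do the opposite. Their sizes are $k_{\rm L}$ and $k_{\rm R}$, and $N=k_{\rm L}+k_{\rm R}$. With $\xi=x/t$, their rapidities are independent Poisson processes of intensities $tw_{\rm L}$ and $tw_{\rm R}$, where

$$w_{\rm L}=f_{\rm L}\,[v-\xi]_+,\qquad w_{\rm R}=f_{\rm R}\,[\xi-v]_+ .\tag{4}$$

We write $\Gamma_{\rm L,R}=\int w_{\rm L,R}\,d\theta$ and $Q_{\rm L,R}=t\Gamma_{\rm L,R}$. The second front is the ray $\xi=v^*$ on which $\Gamma_{\rm L}=\Gamma_{\rm R}\equiv\Gamma^*$.

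### B. Reduction to the crossing lines

The gates obey the defining relations of the permutation group. The evolution operator therefore depends only on the final permutation of the lines, which we may carry out in three stages.

1. Reorder each half so that $\mathcal L$ and $\mathcal R$ are adjacent to the junction. The state is unchanged, because on each half it is a function of the total $S^z$.
2. Pass $\mathcal L$ through $\mathcal R$. Call the corresponding unitary $U$.
3. Reorder the lines that end left of $x$, and separately those that end right of $x$. The total spin of each group is unchanged.

Only the second stage contributes, and so

$$M=\mathbb E\big[\operatorname{Tr}\sigma S^z_{\text{last }k_{\rm L}}-k_{\rm R}\mu_{\rm R}\big],\qquad \sigma=U\rho U^\dagger,\qquad \rho=\rho_{h_{\rm L}}^{\otimes k_{\rm L}}\otimes\rho_{h_{\rm R}}^{\otimes k_{\rm R}} .\tag{5}$$

Here $S^z_{\text{last }k}$ is the total spin on the last $k$ of the $N$ sites. The order of the lines within $\mathcal L$ and within $\mathcal R$ is immaterial.

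### C. Closed form of the profiles

Assign to each rapidity a point in the upper half-plane:

$$\zeta=\theta+i\pi\ \ (O(3)),\qquad \zeta=e^{(2\theta+i\pi)/p}\ \ (\text{sine-Gordon}),\qquad \zeta=\theta+ic/2\ \ (\text{mixture}).$$

For real $z$ define

$$B_\theta(z)=\kappa\,\frac{z-\zeta}{z-\bar\zeta},\qquad e_\theta(z)=\frac{\sqrt{\operatorname{Im}\zeta/\pi}}{z-\bar\zeta},$$

where $\kappa=e^{-i\gamma}$ for sine-Gordon and $\kappa=1$ otherwise. Note that $|B_\theta|=1$ and $\int|e_\theta|^2dz=1$.

**Result 1.** *For the mixture and for sine-Gordon with $p=2$, at all $x$, $t>0$ and all polarizations,*

$$M=\frac{\mu_{\rm L}+\mu_{\rm R}}2(Q_{\rm L}-Q_{\rm R})+\frac{\mu_{\rm L}-\mu_{\rm R}}2\,W,\qquad W=\iint\frac{dz\,dz'}{2\pi^2}\,\frac{1-\operatorname{Re}e^{-t\Psi(z,z')}}{(z-z')^2},\tag{6}$$

$$\Psi(z,z')=\int d\theta\,\Big\{w_{\rm L}\big[1-B_\theta(z)\overline{B_\theta(z')}\big]+w_{\rm R}\big[1-\overline{B_\theta(z)}B_\theta(z')\big]\Big\}.\tag{7}$$

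*For $O(3)$ and for every other $p>1$, Eq. (6) holds at fixed $x,t$ up to $O(\delta_{\rm L}^2+\delta_{\rm R}^2)$, where $\delta_{\rm L,R}=s-\mu_{\rm L,R}$.*

To derive this, consider one magnon, that is, one spin lowered from its maximal value. Each gate acts on it by the matrix with entries $r,\tau$. For $O(3)$ these are given by Eq. (3) with $c=2\pi$.

Given a list of rapidities, associate with site $k$ the function

$$\varphi_k=B_{\theta_1}\cdots B_{\theta_{k-1}}e_{\theta_k}.$$

These are the Takenaka–Malmquist functions [17], which are orthonormal in $L^2(\mathbb R)$. In Appendix A1 we verify that

$$e_{\theta_1}=r\,e_{\theta_2}+\tau\,B_{\theta_2}e_{\theta_1},\qquad B_{\theta_1}e_{\theta_2}=\tau\,e_{\theta_2}+r\,B_{\theta_2}e_{\theta_1},\tag{8}$$

with $r,\tau$ evaluated at $\theta_1-\theta_2$. Thus a collision changes the amplitudes $\psi_k$ and the basis $\varphi_k$ but leaves the function $\sum_k\psi_k\varphi_k$ fixed.

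Let $P_{\mathcal L}$ project on the first $k_{\rm L}$ basis functions of the initial order. Let $P_{\mathcal R}$ project on the first $k_{\rm R}$ basis functions of the final order. The probability to go from one of the first $k_{\rm L}$ sites to one of the first $k_{\rm R}$ sites, summed over the starting site, is then $\mathcal O=\operatorname{Tr}P_{\mathcal L}P_{\mathcal R}$. By unitarity, the mean number of magnons that end on the last $k_{\rm L}$ sites is

$$\delta_{\rm L}(k_{\rm L}-\mathcal O)+\delta_{\rm R}\,\mathcal O.\tag{9}$$

For a general gate, Eq. (9) is the first order in $\delta=\max(\delta_{\rm L},\delta_{\rm R})$. The remainder is $O(\delta^2N^3)$, which has a finite Poisson average.

If the $\downarrow\downarrow$ entry of the gate equals $r^2-\tau^2$, the Jordan–Wigner transformation turns it into a free-fermion gate. Mean occupations then evolve with the one-particle probabilities, and Eq. (9) is exact. This is the case for the mixture and for $p=2$.

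Inserting Eq. (9) in Eq. (5) gives the first formula of (6) with

$$W=\mathbb E\,[N-2\mathcal O]=\mathbb E\operatorname{Tr}(P_{\mathcal L}-P_{\mathcal R})^2 .\tag{10}$$

The identity $1-B_\theta(z)\overline{B_\theta(z')}=-2\pi i(z-z')\,e_\theta(z)\overline{e_\theta(z')}$ makes the kernel of the projector telescope:

$$P_{\mathcal L}(z,z')=\frac i{2\pi}\,\frac{1-B_{\mathcal L}(z)\overline{B_{\mathcal L}(z')}}{z-z'},\qquad B_{\mathcal L}=\prod_{\theta\in\mathcal L}B_\theta ,$$

and likewise for $\mathcal R$. Hence

$$|P_{\mathcal L}-P_{\mathcal R}|^2(z,z')=\frac{1-\operatorname{Re}\,B_{\mathcal L}(z)\overline{B_{\mathcal L}(z')}\;\overline{B_{\mathcal R}(z)}B_{\mathcal R}(z')}{2\pi^2(z-z')^2}.$$

The Poisson average of the product in the numerator is $e^{-t\Psi}$. This proves Result 1.

In the universal limit all $\zeta$ coincide and the projectors are nested. Then $W=\mathbb E|k_{\rm L}-k_{\rm R}|$, and Eq. (6) becomes the formula of KMZ. In general $\mathcal O\le\min(k_{\rm L},k_{\rm R})$, so transmission can only increase $W$.

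## III. Large time behavior

Appendix A1 shows that at fixed $\xi$

$$\lim_{t\to\infty}\frac Wt=\int dz\,|\omega_\xi(z)|,\qquad \omega_\xi(z)=\int d\theta\,(w_{\rm L}-w_{\rm R})\,|e_\theta(z)|^2 .\tag{11}$$

Let $f_\xi=f_{\rm L}$ where $v>\xi$ and $f_\xi=f_{\rm R}$ where $v<\xi$, and set

$$n_\xi(z)=\int f_\xi|e_\theta(z)|^2d\theta,\qquad j_\xi(z)=\int f_\xi\,v\,|e_\theta(z)|^2d\theta .$$

Then $\omega_\xi=j_\xi-\xi n_\xi$ and $\partial_\xi\omega_\xi=-n_\xi<0$. For each $z$ there is thus a unique velocity $\xi=V(z)$ at which $\omega_\xi(z)$ vanishes. Differentiating Eq. (6) gives, as a limit of distributions,

$$\begin{pmatrix}m\\ J\end{pmatrix}\to\int dz\begin{pmatrix}n_\xi(z)\\ j_\xi(z)\end{pmatrix}\Big[\mu_{\rm L}\Theta\big(V(z)-\xi\big)+\mu_{\rm R}\Theta\big(\xi-V(z)\big)\Big].\tag{12}$$

The single step of KMZ is replaced by a superposition of steps, as GHD would suggest. For $O(3)$ and for $p\ne2$, this statement concerns the linear response, with $t\to\infty$ taken last.

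The steps do not all sit at $v^*$. On that ray $w_{\rm L}$ and $w_{\rm R}$ have equal mass, and $w_{\rm L}$ is supported to the right of $w_{\rm R}$. Therefore

$$\int(w_{\rm L}-w_{\rm R})\,\psi\,d\theta>0\quad\text{for every bounded, strictly increasing }\psi(\theta).\tag{13}$$

Take for $\psi(\theta)$ the integral of $|e_\theta|^2$ over $z>0$, or over $|z|>1$ for sine-Gordon. It is increasing because a change of $\theta$ translates, respectively dilates, the measure $|e_\theta|^2dz$. This shows $\omega_{v^*}\not\equiv0$. Since $\int\omega_{v^*}dz=0$, the function $V(z)$ takes values on both sides of $v^*$.

We can estimate when this fan becomes visible. Take the $O(3)$ model with gap $\Delta$, and the same density $n$ and temperature $T\ll\Delta$ on both sides. Then

$$\omega_0(z)\simeq-\frac{nT}{\Delta}\,\partial_z\frac1{z^2+\pi^2},\qquad W\simeq\frac{2nT}{\pi^2\Delta}\,t .$$

The universal limit gives $W\simeq\sqrt{2t/\pi t_c}$, where $t_c=1/n\langle|v|\rangle$ is the collision time. The two expressions meet at $t\simeq\pi^2(\Delta/T)\,t_c$. The diffusive regime can thus last for many collisions, which is a plausible explanation of the numerical findings of Ref. [6].

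## IV. The second front at arbitrary polarization

We now consider the $O(3)$ and sine-Gordon gases without any expansion. With $n(x,t)$ the particle density, the excess magnetization ahead of the front is

$$M^*(t)=M(v^*t,t)=\int_{v^*t}^\infty\big[m(x,t)-\mu_{\rm R}\,n(x,t)\big]\,dx .$$

It is of order $\sqrt t$ in the universal limit. It is $o(t)$ whenever the profile tends to a single step.

### A. Coherent collisions

**Result 2.** *Let $\mu_{\rm L}>\mu_{\rm R}$. Then $\liminf_{t\to\infty}M^*(t)/t>0$ in each of the following cases:*

*(a) $O(3)$, or sine-Gordon with any $p>1$, when $|\mu_{\rm L}|\neq|\mu_{\rm R}|$;*

*(b) sine-Gordon with rational $p>1$, with no further condition.*

*In the $O(3)$ model with $\mu_{\rm L}=-\mu_{\rm R}$, one has instead $M^*(t)/t\to0$.*

The last statement is proved in Appendix A3. For (a) and (b), the idea is that $U$ exchanges the two groups of rapidities. If the spins stayed on their sites, this would violate a conservation law by an amount proportional to $t$. We first take finite fields.

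*Entropy production.* Let $\Lambda=\operatorname{Tr}(\sigma-\rho)S^z_{\text{last }k_{\rm R}}$. By Eq. (5),

$$|M^*-\mathbb E\Lambda|\le s\,\mathbb E|k_{\rm L}-k_{\rm R}|\le s\sqrt{2\Gamma^*t}.\tag{14}$$

Since $U$ conserves the entropy and the total $S^z$, the relative entropy is

$$D(\sigma\|\rho)=\operatorname{Tr}(\rho-\sigma)\ln\rho=(h_{\rm L}-h_{\rm R})\Lambda.\tag{15}$$

*A conserved quantity.* Introduce a finite-dimensional probe of rapidity $u$. It scatters on site $k$ with a unitary $L_k(u-\theta_k)$ satisfying

$$\check R(\theta_1-\theta_2)L_2(u-\theta_2)L_1(u-\theta_1)=L_2(u-\theta_1)L_1(u-\theta_2)\check R(\theta_1-\theta_2).\tag{16}$$

Put $T_k=L_k\cdots L_1$ and $K=-iL^\dagger\partial_uL$. The total time delay of the probe is

$$X=-iT_N^\dagger\partial_uT_N=\sum_kT_{k-1}^\dagger K_k(u-\theta_k)\,T_{k-1}.\tag{17}$$

By Eq. (16), $UX_{\rm in}U^\dagger=X_{\rm out}$, where the subscripts refer to the initial and final lists of rapidities. For any fixed state of the probe it follows that $\langle X_{\rm in}\rangle_\rho=\langle X_{\rm out}\rangle_\sigma$.

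In Appendix A2 we construct probes for which

$$K(u)=d(u)F(h)+\big(L^\dagger\Phi_hL-\Phi_h\big)+Y_h(u),\qquad \operatorname{Tr}_{\rm site}\rho_hY_h(u)=0 .\tag{18}$$

Here $\Phi_h$ acts on the probe alone, and $d>0$ is bounded and integrable. Uniformly in $u$ and $h\in[-\infty,\infty]$, the operator $\Phi_h$ is bounded and $\|Y_h(u)\|\le C_0$. The function $F$ is continuous and is given by

$$F=-\frac{3\pi}{1+2\cosh h}\ \ (O(3)),\qquad F=\frac{\sin2\gamma}p\Big(\mu^2+\frac14\Big)\ \ (\text{any }p),\qquad F\propto\mu\ \ (\text{rational }p).\tag{19}$$

In cases (a) and (b) one of these probes has $\Delta F\equiv F(h_{\rm L})-F(h_{\rm R})\ne0$.

*The delay in a state close to $\rho$.* Let $h_k$ be the field of $\rho$ on site $k$, and insert Eq. (18) in Eq. (17). The $\Phi$ terms telescope within each of the two blocks, leaving

$$X=\sum_kd(u-\theta_k)F(h_k)+\sum_kY_k+O(1),\qquad Y_k=T_{k-1}^\dagger Y_{h_k}(u-\theta_k)T_{k-1}.$$

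Let $\sigma_k$ be the marginal of $\sigma$ on the first $k$ sites, and $\sigma'_k=\sigma_{k-1}\otimes\rho_{h_k}$. The operator $Y_k$ acts on the probe and these $k$ sites, and has zero mean in $\sigma_k'$. Pinsker's inequality gives

$$|\langle Y_k\rangle_\sigma|\le C_0\sqrt{2D(\sigma_k\|\sigma_k')}.$$

These relative entropies add up to $D(\sigma\|\rho)$. By the Cauchy–Schwarz inequality,

$$\Big|\langle X\rangle_\sigma-\sum_kd(u-\theta_k)F(h_k)\Big|\le C_0\sqrt{2N\,D(\sigma\|\rho)}+O(1).\tag{20}$$

*Comparison.* Apply Eq. (20) to $X_{\rm in}$ in the state $\rho$, where the square root vanishes, and to $X_{\rm out}$ in the state $\sigma$. Initially $\mathcal L$ is paired with $h_{\rm L}$ and $\mathcal R$ with $h_{\rm R}$. Finally the pairing is reversed, except on $|k_{\rm L}-k_{\rm R}|$ sites. Conservation of $X$ yields

$$|\Delta F|\,\Big|\sum_{\theta\in\mathcal L}d(u-\theta)-\sum_{\theta\in\mathcal R}d(u-\theta)\Big|\le C_0\sqrt{2N\,D(\sigma\|\rho)}+O\big(1+|k_{\rm L}-k_{\rm R}|\big).$$

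We average this inequality, using $\mathbb EN=2\Gamma^*t$, Cauchy–Schwarz and Eqs. (14) and (15). The result is

$$\liminf_{t\to\infty}\frac{M^*(t)}t\ \ge\ \frac{(\Delta F)^2\,G(u)^2}{4C_0^2\,\Gamma^*\,(h_{\rm L}-h_{\rm R})},\qquad G(u)=\int(w_{\rm L}-w_{\rm R})\,d(u-\theta)\,d\theta.\tag{21}$$

Equation (13) with $\psi(\theta)=\int d(u-\theta)\tanh u\,du$ shows that $G(u)\neq0$ for some $u$. This proves (a) and (b) at finite fields.

If a field is infinite, we estimate $X_{\rm out}$ relative to a product state $\rho'$ with finite fields $h'_{\rm L}>h'_{\rm R}$. Equation (15) becomes

$$D(\sigma\|\rho')=D(\rho\|\rho')+(h'_{\rm L}-h'_{\rm R})\Lambda .$$

The extra terms are $D(\rho\|\rho')$ and $N|F(h)-F(h')|$. Both are at most $\varepsilon N$, with $\varepsilon\to0$ as $h'\to h$. Since $C_0$ does not depend on $h'$, the lower bound stays positive for small $\varepsilon$.

### B. Dephased collisions

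In the dephased dynamics of Refs. [2,5] the spins are classical. A collision takes the configuration $\eta$ to $\eta'$ with probability $|\check R_{\eta'\eta}|^2$.

**Result 3.** *For the dephased $O(3)$ and sine-Gordon gases at finite fields, $|M^*(t)|\le C\sqrt t$ for all $t\ge1$.*

The proof is in Appendix A4. In cases (a) and (b) with finite fields, the coherent and dephased gases therefore have different transport exponents, although their two-body scattering probabilities are identical.

## V. Conclusions

The KMZ solution extends to coherent transmissive scattering through Eq. (6), and the diffusive second front generically opens into a ballistic fan. In particular, the hybrid gas is ballistic for any unequal polarizations at the integer couplings considered in Ref. [6]. The diffusive front survives in the reflective limit and, as an upper bound, under dephasing.

All statements concern the semiclassical gas, which neglects collisional displacements, and not the underlying field theories. Away from the free-fermion cases we have bounds, but no closed profile, at finite depolarization. Opposite polarizations at irrational $p$ are not covered. For opposite $O(3)$ polarizations we prove sub-ballistic growth without finding its rate. The fully polarized $O(3)$ junction simulated by KMZ belongs to this exceptional class, and also lies outside the finite-field assumption of Result 3.

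## Appendix

### A1. Details for Eqs. (8) and (11)

After multiplication by $(z-\bar\zeta_1)(z-\bar\zeta_2)$, both sides of each identity in (8) are linear in $z$. It suffices to compare them at $z=\zeta_2$ and $z=\bar\zeta_1$.

With $y_k=\operatorname{Im}\zeta_k$, the first identity requires

$$r=\frac{2i\sqrt{y_1y_2}}{\zeta_2-\bar\zeta_1},\qquad \tau=\frac{\bar\zeta_2-\bar\zeta_1}{\kappa\,(\zeta_2-\bar\zeta_1)}.$$

The second requires the same $r$, and $\tau=\kappa(\zeta_2-\zeta_1)/(\zeta_2-\bar\zeta_1)$. Substituting the definitions of $\zeta$ and $\kappa$ gives Eqs. (2) and (3) in both cases.

For Eq. (11), put $z'=z+y/t$. The phase of $B_\theta$ has derivative $2\pi|e_\theta|^2$, so $t\Psi\to2\pi iy\,\omega_\xi(z)$ for $z\ne0$. In the variables $(z,y)$, the integrand of $W/t$ tends to

$$\frac{1-\cos[2\pi y\,\omega_\xi(z)]}{2\pi^2y^2},$$

whose integral over $y$ is $|\omega_\xi(z)|$.

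To exchange limit and integral, use $|P_{\mathcal L}-P_{\mathcal R}|^2\le2|P_{\mathcal L}|^2+2|P_{\mathcal R}|^2$. The averaged and rescaled majorant has integral $2\,\mathbb EN/t=2(\Gamma_{\rm L}+\Gamma_{\rm R})$ for every $t$. Its pointwise limit follows from the same calculation with $w_{\rm R}=0$ or $w_{\rm L}=0$, and has the same integral. The generalized dominated convergence theorem now gives Eq. (11).

### A2. The probes

Each probe below conserves the total $S^z$. For every diagonal probe operator $\Phi$ it satisfies

$$\operatorname{Tr}_{\rm site}\rho_hK(u)=d(u)\,\mathcal V_h,\qquad \operatorname{Tr}_{\rm site}\rho_hL^\dagger\Phi L-\Phi=d(u)\,\mathcal G_h\Phi .$$

Here $\mathcal V_h$ is diagonal and $\mathcal G_h$ is the generator of a finite birth–death chain. Neither depends on $u$.

For each $h\in[-\infty,\infty]$ the chain has a unique stationary law $q$. Let $F(h)$ be the mean of $\mathcal V_h$ in that law. The equation $\mathcal G_h\Phi_h=\mathcal V_h-F(h)$ then has a unique solution of mean zero. It depends continuously on $h$ and is therefore bounded. Since $K(u)$ is bounded as well, Eq. (18) follows.

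*The $O(3)$ model.* For a probe of spin $j$, the operator

$$L(u)=\Pi_{j+1}-b_{j+1}\Pi_j+b_{j+1}b_j\Pi_{j-1}\tag{A1}$$

is the $SU(2)$-invariant R-matrix for spins $j$ and $1$, and satisfies Eq. (16) [18]. For $j=1/2$ the last term is absent, and

$$L=\frac{u-i\pi/2-i\pi\,\boldsymbol\sigma\cdot\mathbf S}{u-3i\pi/2},\qquad K=-3\pi\,d(u)\,\Pi_{1/2},\qquad d(u)=\frac1{u^2+9\pi^2/4}.$$

The probe flips down at rate $2\pi^2(g_0+g_-)$ and up at rate $2\pi^2(g_0+g_+)$. Its stationary state is proportional to $e^{h\sigma^z/2}$. In the product of the two Gibbs states $\langle\Pi_{1/2}\rangle=1/(1+2\cosh h)$, which gives the first formula in (19).

*The sine-Gordon model.* The probe has levels $a=0,\dots,\nu-1$. For a real parameter $\alpha$ put

$$\lambda=-u/p,\qquad \alpha_a=\alpha-\gamma a,\qquad c_a^2=\sin^2\alpha-\sin^2\alpha_{a+1},\qquad d=\frac1{\sinh^2\lambda+\sin^2\alpha}.$$

Let $L=\sqrt d\,\tilde L$, where the nonzero entries of $\tilde L$ are

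$$\langle{\uparrow},a|\tilde L|{\uparrow},a\rangle=\sinh(\lambda+i\alpha_a),\qquad \langle{\downarrow},a|\tilde L|{\downarrow},a\rangle=\sinh(\lambda-i\alpha_{a+1}),$$

$$\langle{\uparrow},a+1|\tilde L|{\downarrow},a\rangle=\langle{\downarrow},a|\tilde L|{\uparrow},a+1\rangle=ic_a .$$

This is the six-vertex Lax operator in the $U_q(sl_2)$ representation of highest weight $\alpha/\gamma-1/2$. It satisfies Eq. (16) provided $c_{\nu-1}=0$ [9,19].

Suppose also that $c_a^2>0$ for $a<\nu-1$. Each $2\times2$ block of $\tilde L$ has the form $\begin{pmatrix}A&ic_a\\ ic_a&\bar A\end{pmatrix}$ with $|A|^2+c_a^2=1/d$. The two remaining diagonal entries have squared modulus $1/d$. Hence $L$ is unitary and $K$ is bounded.

The rates are $g_\downarrow c_a^2$ for $a\to a+1$ and $g_\uparrow c_a^2$ for $a+1\to a$, so that $g_\downarrow q_a=g_\uparrow q_{a+1}$. The diagonal entries of $K$ are $d\operatorname{Im}(\bar A\,\partial_uA)$, with $A$ the corresponding diagonal entry of $\tilde L$. This gives

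$$\mathcal V_h(a)=\frac{g_\uparrow\sin2\alpha_a-g_\downarrow\sin2\alpha_{a+1}}{2p},\qquad F=\frac{g_\uparrow q_0\sin2\alpha-g_\downarrow q_{\nu-1}\sin2\alpha_\nu}{2p},$$

where the other terms of $F$ cancel in pairs. We use two choices of parameters.

- For any $p$, take $\nu=2$ and $\alpha=\gamma$. Then $F=\sin2\gamma\,(g_\uparrow^2+g_\downarrow^2)/2p$, the second formula in (19). It is nonconstant unless $p=2$.
- For $p=\nu/\nu'$ in lowest terms, take $0<|\alpha-\pi/2|<\pi/2\nu$. For $0<a<\nu$, the angle $\gamma a$ is at distance at least $\pi/\nu$ from $\pi\mathbb Z$, which ensures the positivity conditions. Moreover $\alpha_\nu\equiv\alpha$ modulo $\pi$, and summing the balance relations gives $g_\uparrow q_0-g_\downarrow q_{\nu-1}=g_\uparrow-g_\downarrow$. Hence $F=\mu\sin(2\alpha)/p$ with $\sin2\alpha\neq0$.

### A3. Opposite polarizations in the $O(3)$ model

Let $h_{\rm L}=-h_{\rm R}=h>0$ and $\mu=\mu_{\rm L}$. We use the probe (A1) with large $j$ to show that the modulus of the local magnetization cannot decrease. That charges of large auxiliary spin determine this modulus is familiar from GHD [20].

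The unitary $U$ consists of at most $N$ layers of gates on disjoint bonds. In this appendix $\sigma$ denotes the state before an arbitrary layer.

*Step 1: the initial delay.* Let $\mathbf J$ be the probe spin and $\mathbf n=\mathbf J/j$. On $\Pi_{j+1},\Pi_j,\Pi_{j-1}$, the operator $\mathbf J\cdot\mathbf S$ equals $j,-1,-j-1$. Differentiating (A1) therefore gives

$$-\tfrac{\pi j}2K(u)=1-\mathbf n\cdot\mathbf S+O\big((1+|u|)/j\big).\tag{A2}$$

Set $\hat X=-\frac{\pi j}2X$ at $u=0$, with the probe initially maximally mixed. Its expectation is the same at every layer.

Given $k_{\rm L}$ and $k_{\rm R}$, the rapidities in each group may be taken independent and identically distributed. After averaging over them, $J^z$ performs a homogeneous finite Markov chain as the probe crosses each group. The law proportional to $e^{\pm hJ^z}$ is stationary.

This stationary law is unique. Indeed, $L=1+(2\pi i/u)(j-\mathbf J\cdot\mathbf S)+O(u^{-2})$ is rational in $u$, so unit steps of $J^z$ along the field have positive probability for almost every $u$. The Cesàro averages of the chain therefore converge. In the stationary state $\langle\mathbf n\cdot\mathbf S\rangle\to\mu$ as $j\to\infty$, and so

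$$\limsup_{j\to\infty}\,\limsup_{t\to\infty}\ \mathbb E\langle\hat X\rangle/\mathbb EN\le1-\mu.\tag{A3}$$

*Step 2: block spins.* Divide the chain into blocks $I$ of $\ell$ sites, with fewer than $\ell$ sites left over. Let $\mathbf S_I$ be the spin of a block and $\mathsf S_I$ its total spin quantum number.

While the probe crosses a block, spin conservation limits the change of each component of $\mathbf n$ to $2\ell/j$ in norm. Hence the terms $1-\mathbf n\cdot\mathbf S_k$ of that block contribute to $\hat X$

$$T^\dagger(\ell-\mathbf n\cdot\mathbf S_I)T+O(\ell^2/j),$$

where $T$ involves only the probe and earlier sites. We have $\mathbf n\cdot\mathbf S_I\le\mathsf S_I$, and $\mathsf S_I$ commutes with $T$. With Eqs. (A2) and (A3) this gives

$$\sum_I\langle\mathsf S_I\rangle_\sigma\ge\mu N-\mathcal E .$$

The random variable $\mathcal E$ is the same for all layers. At fixed $\ell$, its mean is at most $\varepsilon t$ for any $\varepsilon>0$, once $j$ and then $t$ are large.

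*Step 3: local equilibrium.* For finite $h'>0$, let $\bar\rho$ be the average of $\rho_{h'}^{\otimes\ell}$ over global rotations. By Schur's lemma $\bar\rho$ is a function of $\mathsf S_I$, and

$$\bar\rho\ge\frac{e^{h'\mathsf S_I}}{(2\ell+1)(1+2\cosh h')^\ell}.$$

The entropy of $\sigma$ is $N$ times that of $\rho_h$. Subadditivity of the entropy and Step 2 give

$$\sum_ID(\sigma_I\|\bar\rho)\le\mathcal F\equiv N\,D(\rho_h\|\rho_{h'})+\frac N\ell\ln(2\ell+1)+h'\mathcal E+C\ell ,$$

with $C$ depending only on $h'$. Choosing $h'$ close to $h$, and then $\ell$, $j$ and $t$ large, makes $\mathbb E\mathcal F/t$ arbitrarily small.

*Step 4: currents.* The gate on bond $k$ carries the spin $\mathcal I_k=\check R^\dagger S^z_{k+1}\check R-S^z_{k+1}$, with $\|\mathcal I_k\|\le2$. By $SU(2)$ invariance, $\mathcal I_k$ has zero mean in every rotated product $\rho_{h'}\otimes\rho_{h'}$.

Let $A$ be a sum of the $\pm\mathcal I_k$ of one layer inside one block. Hoeffding's lemma gives $\operatorname{Tr}\bar\rho\,e^{yA}\le e^{y^2\ell}$ for $y>0$. The Gibbs variational principle and the Golden–Thompson inequality give

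$$y\langle A\rangle_\sigma\le D(\sigma_I\|\bar\rho)+\ln\operatorname{Tr}\bar\rho\,e^{yA}.$$

Adding the gates that do not lie inside a block, we obtain for every layer

$$\sum_k|\langle\mathcal I_k\rangle_\sigma|\le\mathcal H\equiv\mathcal F/y+yN+2N/\ell+2\ell .$$

If $y$ is chosen small first, $\mathbb E\mathcal H/t$ can also be made arbitrarily small.

Let $\Lambda_k$ be the total spin carried across bond $k$. Then $\Lambda_{k_{\rm L}}=\Lambda$, $\Lambda_0=\Lambda_N=0$ and $|\Lambda_{k+1}-\Lambda_k|\le2$. Therefore

$$\Lambda^2/4\le\sum_k|\Lambda_k|\le N\mathcal H .$$

It follows that $\mathbb E|\Lambda|\le2\sqrt{\mathbb EN\,\mathbb E\mathcal H}$, so $\mathbb E|\Lambda|=o(t)$. Equation (14) completes the proof.

### A4. Proof of Result 3

We use the standard strategy of bounding a current by the entropy it produces. Fix the trajectories. The kernel $\mathcal K(\eta,\eta')=|\check R_{\eta'\eta}|^2$ is symmetric and stochastic, and commutes with the exchange of the two sites.

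*One collision.* Let $\sigma$ and $\sigma'=\mathcal K\sigma$ be the laws of the spins before and after a collision. The two joint laws

$$P=\sigma(\eta)\mathcal K(\eta,\eta'),\qquad P'=\mathcal K(\eta,\eta')\sigma'(\eta')$$

have relative entropy $D(P\|P')=\delta H$, the gain in Shannon entropy. The mean spin transferred is $\mathcal I=\langle(\mathcal K-1)\psi\rangle_\sigma$, where $\psi=(S^z_{k+1}-S^z_k)/2$.

In each two-site sector of fixed $S^z$, the antisymmetric functions form a space of dimension at most one. Thus $\psi$ is an eigenvector of $\mathcal K$ in each sector. Its eigenvalue is at least $2R-1$, where $R(\theta)$ is the smallest probability of reflection of two unequal spins. Equations (1) and (2) give $1/R\le Ce^{2|\theta|}$.

The function $\phi=(1+\mathcal K)^{-1}\psi$ therefore obeys $|\phi|\le s/2R$, and

$$\mathcal I=\langle(\mathcal K^2-1)\phi\rangle_\sigma=\sum_{\eta,\eta'}(P-P')\,[\phi(\eta')-\phi(\eta)].$$

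Pinsker's inequality gives $\mathcal I^2\le\chi\,\delta H$, with $\chi=2s^2/R^2\le Ce^{4|\theta|}$.

*All collisions.* Number the bonds so that bond $0$ separates the initial left and right spins. Let $\Lambda_k$ be the spin carried across bond $k$ up to time $t$, so that $|\Lambda_{k+1}-\Lambda_k|\le2s$. Let $\Xi$ be the sum of $\chi$ over the collisions on bonds $0\le k<\ell$. Averaging over these bonds gives

$$|\Lambda_0|\le2s\ell+\ell^{-1}\sqrt{\Xi\,\Delta H},$$

where $\Delta H$ is the total entropy gain. Positivity of the relative entropy between the final and initial laws gives $\Delta H\le(h_{\rm L}-h_{\rm R})\Lambda_0$. Hence

$$|\Lambda_0|\le4s\ell+|h_{\rm L}-h_{\rm R}|\,\Xi/\ell^2 .\tag{A4}$$

*The average over lines.* At time $t'$ the lines form a Poisson process of intensity $f(x,t',\theta)\le f_{\rm L}+f_{\rm R}$ and density $n(x,t')$. Let $\mathcal N(x,t')$ be the number of lines left of $x$ at time $t'$, minus the number left of $0$ at time $0$.

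Two added lines that meet at $(x,t')$ can collide on one of the chosen bonds only if $|\mathcal N|\le\ell$. The decay of $f_{\rm L,R}$ gives $\iint ff'\,|v-v'|\,\chi\,d\theta\,d\theta'\le Cn(x,t')$. The Mecke formula for Poisson processes [21] then yields

$$\mathbb E\,\Xi\le C\int_0^tdt'\int dx\;n(x,t')\,\mathbb P\big(|\mathcal N(x,t')|\le\ell\big)\le C(2\ell+2)\,t .$$

The last step is the Mecke formula for one line: the $x$ integral is at most the mean number of particles on $2\ell+2$ given sites.

Taking $\ell=\lceil\sqrt t\,\rceil$ in Eq. (A4) gives $\mathbb E|\Lambda_0|\le C\sqrt t$, uniformly in the system size. Finally, $|M^*-\mathbb E\Lambda_0|\le s\,\mathbb E|k_{\rm L}-k_{\rm R}|\le s\sqrt{2\Gamma^*t}$, which proves Result 3.
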